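# Exact scaling law for stochasticity-induced non-Hermitian amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural disorder makes the amplification rate of a non-reciprocal lattice depend on its size. This effect has been attributed to two or more dimensions and described by effective coupled chains, which predict a rate that saturates. We determine the large-size behavior of the microscopic model itself, for every nonzero disorder strength and non-reciprocity. On an $N\times N$ lattice, $\max\mathrm{Im}\,E$ grows linearly in $N$ and obeys a Fréchet law, whose scale is given explicitly by three-atom feedback loops. On a $2\times N$ ladder it grows as $\sqrt N$. In both geometries the limiting spectrum is the whole complex plane. Restricting to the skin-dominated energies does not restore saturation: in any fixed window of $\mathrm{Re}\,E$, the rate on the $N\times N$ lattice grows at least as $N^{2/5}$. If the hoppings are capped at short distance, the overall rate still diverges, as $\sqrt{\log N}$.

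*Introduction.—* Asymmetric hopping drives the eigenstates of an open lattice to its boundary, an effect described in crystals by the generalized Brillouin zone [1,2]. When skin channels with different decay lengths are coupled, the spectrum becomes size dependent, and its thermodynamic limit jumps at zero coupling [3]. For translation-invariant chains this critical scaling is now understood in detail [4,5].

Much less is known without translation invariance. Cheng *et al.* [6] found numerically that random atomic displacements make $\max\mathrm{Im}\,E$ grow with $N$ on a 2D lattice, with no visible growth on a ladder. They modeled the lattice by two coupled chains of length $L\propto N$. The December 2026 version of their paper states the resulting law as $\max\mathrm{Im}\,E\approx\Delta\gamma+C/(L+1)$ and argues against an extreme-value origin. However, the chain parameters are not derived from the lattice. For a different model, with diluted bonds and a bounded growth rate, Tan, Yang and Lee [7] described the dilute regime through Poisson statistics of the strongest loop. To our knowledge, no scaling law has been proved for the structurally disordered lattice.

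In this work, we derive that law, including its prefactor and its full distribution. We also prove that the model is critical, in the sense that its limiting spectrum is discontinuous. Two conclusions of Ref. [6] fail asymptotically: the rate does not saturate, even in the energy window studied there, and its growth does not require a 2D sample. The proofs are in the Supplemental Material (SM). No simulations are used.

*Model with structural disorder.—* We take $n$ sites of the unit triangular lattice with open boundaries. They form either an $N\times N$ patch ($d=2$) or a $2\times N$ ladder ($d=1$). Atom $i$ sits at $X_i=i+u_i$, with horizontal coordinate $x_i$.

The planar displacements $u_i$ are independent. Their common density $\rho$ is continuous away from $0$ and satisfies

$$c\,e^{-C|u|^2}\le\rho(u)\le C|u|^{-1}e^{-c|u|^2}. \tag{1}$$

This covers a Gaussian distance of width $\sigma>0$ in a uniformly random direction, as in Ref. [6]. It also covers a planar Gaussian. Throughout, $c$ and $C$ are positive constants independent of $n$, which may change from line to line.

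Each atom has orbitals $(s,p_x,p_y)$. The Hamiltonian of Ref. [6] has on-site blocks $\mathrm{diag}(\epsilon_s,\epsilon_p,\epsilon_p)$ and hopping blocks

$$H_{ij}=e^{\kappa\,\mathrm{sgn}(x_i-x_j)}\,\frac{\Theta(R-r_{ij})}{r_{ij}^2}\,S(e_{ij}),\qquad 
S(e)=\begin{pmatrix}V_{ss}&V_{sp}e^T\\-V_{sp}e&V_\sigma ee^T+V_\pi(1-ee^T)\end{pmatrix}. \tag{2}$$

Here $\kappa>0$, and $r_{ij}$ and $e_{ij}$ are the length and direction of $X_j-X_i$. Note that $S(-e)=S(e)^T$. We allow any real Slater–Koster parameters [8] with

$$V_\pi>0,\qquad 2V_{ss}\ne V_\sigma+V_\pi,\qquad V_{sp}^2>|V_{ss}V_\sigma|. \tag{3}$$

The values of Ref. [6], $(V_{ss},V_{sp},V_\sigma,V_\pi)=0.032\times(-8,18,36,1)$ eV, satisfy these conditions.

The long-time amplification rate is $\Gamma=\max\mathrm{Im}\,E$. It is nonnegative because $H$ is real. For a nonempty open interval $I$, let $\Gamma_I$ be the same maximum over eigenvalues with $\mathrm{Re}\,E\in I$, or zero if there are none. The skin-dominated region of Ref. [6] is such a window: it is the range of $\mathrm{Re}\,E$ in the clean lattice.

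*Exact spectral scaling.—* Two numbers determine $\Gamma$. The first measures how often three atoms meet:

$$g=\lim_{n\to\infty}\frac1n\sum_{\{i,j,k\}}\int\rho(x-i)\rho(x-j)\rho(x-k)\,d^2x. \tag{4}$$

The second measures how strongly they then amplify. For a triple of points $T$, let $\gamma(T)$ be the largest imaginary part of an eigenvalue of its $9\times9$ hopping matrix, without cutoff or on-site terms. Writing points as complex numbers, set

$$J=\frac\pi2\int_{\mathbb C}\gamma(0,1,z)^2\,d^2z. \tag{5}$$

**Theorem 1.** *Both $g$ and $J$ are finite and positive. For every $y>0$, as $n\to\infty$,*

$$\mathbb P\left(\Gamma\le y\sqrt{gJn}\right)\to e^{-1/y^2},\qquad \langle\Gamma\rangle=(1+o(1))\sqrt{\pi gJn}. \tag{6}$$

*Moreover, $\mathbb P(\Gamma>y)\le Cn/y^2$ at every size.*

Size, disorder and non-reciprocity therefore enter through separate factors $n$, $g$ and $J$. The mean rate is proportional to $N$ on the patch and to $\sqrt N$ on the ladder. Fluctuations between samples remain comparable to the mean.

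For planar Gaussian displacements of variance $\sigma^2$ per coordinate, the integral in Eq. (4) equals $e^{-Q/6\sigma^2}/(12\pi^2\sigma^4)$. Here $Q\ge3$ is the sum of the squared sides of the lattice triangle. On the patch this gives

$$g=\frac{1}{6\pi^2\sigma^4}\left(e^{-1/(2\sigma^2)}+3e^{-5/(6\sigma^2)}+\cdots\right). \tag{7}$$

Every term increases on $0<\sigma\le1/2$, so stronger disorder strengthens the asymptotic amplification throughout that range. The onset is steep, but there is no threshold in $\sigma$.

The exponent is not set by the largest matrix element, as it is for heavy-tailed Hermitian matrices [9]. The closest pair of atoms has hopping of order $n$, but the asymmetry of a single bond can be gauged away. A triangle instead encloses an imaginary flux $\pm\kappa$. The smallest triangle has diameter of order $n^{-1/4}$, and hence hopping of order $\sqrt n$. Section II of the SM shows that the rest of the lattice cannot change its contribution at this order, despite the non-normality of $H$.

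*Anatomy of the limiting spectrum.—* At $\kappa=0$ the spectrum is real. Without displacements it stays in a fixed disc. With both ingredients present, however weak, neither restriction survives.

**Theorem 2.** *For every nonempty open set $O\subset\mathbb C$ there is $c_O>0$ such that, with probability $1-O(1/n)$, at least $c_On$ eigenvalues of $H$ lie in $O$.*

The limiting spectrum, as a set, thus jumps to $\mathbb C$. This is a discontinuity of the kind that defines the critical skin effect [3], although the weights $c_O$ can be very small.

*Amplification in the skin-dominated window.—* The eigenvalues responsible for Theorem 1 need not have bounded real parts. One might therefore expect a fixed window to restore saturation. It does not.

**Theorem 3.** *For every window $I$ and all $y\ge1$,*

$$\mathbb P(\Gamma_I<y)\le C_I\,y^5/n. \tag{8}$$

*In particular, for large $N$, $\langle\Gamma_I\rangle\ge cN^{2/5}$ on the patch and $\langle\Gamma_I\rangle\ge cN^{1/5}$ on the ladder.*

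This excludes any asymptotic law for $\Gamma_I$ of the form $\Delta\gamma+C/(L+1)$ with size-independent coefficients.

*Feedback from a non-reciprocal zero mode.—* Theorems 2 and 3 come from one solvable structure, constructed in Sec. III of the SM. For every $\kappa>0$, four suitably spaced collinear atoms have a $p_y$ zero mode whose right and left vectors $\psi,\phi$ satisfy

$$\chi=-\frac{(\sum_j\psi_j)(\sum_j\phi_j)}{\sum_j\phi_j\psi_j}>0. \tag{9}$$

This sign is impossible for a reciprocal cluster, where $\phi=\psi$. A distant fifth atom hybridizes with the mode. In units of their coupling, the two levels obey

$$z(z-\xi)+\chi=0 \tag{10}$$

to leading order, where the detuning $\xi$ is set by the spacing. The roots run around the circle $|z|=\sqrt\chi$ and cross the imaginary axis. Shrinking the cluster then increases $\mathrm{Im}\,E$ while $\mathrm{Re}\,E$ can be held fixed.

The divergence does not rely on the singularity of $r^{-2}$.

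**Theorem 4.** *Replace $r^{-2}$ in Eq. (2) by $\max(r,r_0)^{-2}$, with $0<r_0<R$. With probability tending to one,*

$$c(\log n)^{d/(d+2)}\le\Gamma\le C(\log n)^{d/(d+2)}. \tag{11}$$

*Also, $\Gamma_I\to\infty$ in probability for every window that meets $(\epsilon_p,\infty)$.*

The skin-dominated window of Ref. [6] qualifies, because the clean eigenvalues have mean $(\epsilon_s+2\epsilon_p)/3>\epsilon_p$.

*Discussion.—* Our results confirm that structural disorder produces size-dependent amplification through feedback loops. At large sizes, however, the overall rate is set by compact loops, and the sample geometry enters Eq. (6) only through $n$ and $g$. Compact clusters also populate every window of $\mathrm{Re}\,E$, so such a window does not isolate skin states.

The results have three limitations.

- They are asymptotic. They do not decide whether collective skin states dominate at the sizes $N\le50$ simulated in Ref. [6], where coupled chains may remain a useful description.
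- We have not found the exact exponent in a bounded window. Theorems 1 and 3 place the growth on the patch between $N^{2/5}$ and $N$.
- Atoms are allowed to crowd together, as in Ref. [6]. A hard core would bound $\|H\|$ and eventually stop the growth.

---

# Supplemental Material

Section I collects three probability estimates. Section II proves Theorem 1. Section III constructs the five-atom amplifier, and Sec. IV uses it to prove Theorems 2 and 3. Section V proves Theorem 4. We write $w=e^\kappa>1$.

## I. Probabilities of rare configurations

For a set $T$ of atoms, let $D_T$ be the diameter of their lattice sites and $\delta_T$ the diameter of their displaced positions.

**Lemma 1.** *Let $T=\{i_1,\dots,i_m\}$ with $2\le m\le5$, and put $a_T=Ce^{-cD_T^2}$ for suitable constants. The joint density $f_T$ of the relative positions $y_a=X_{i_a}-X_{i_1}$ is continuous at $0$. It is at most $a_T$ when all $|y_a|\le1/4$. For $r\le2R$,*

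$$\mathbb P(\delta_T\le r)\le a_T\,r^{2(m-1)}. \tag{S1}$$

*Proof.* With $y_1=0$, we have $f_T(y)=\int\prod_a\rho(x+y_a-i_a)\,d^2x$. Split the integral according to which site $i_b$ of $T$ is nearest to $x$.

For $a\ne b$ we then have $|x+y_a-i_a|\ge|i_a-i_b|/4$. By Eq. (1), these factors are uniformly continuous, and their product is at most $Ce^{-cD_T^2}$. The remaining factor has integral at most one and depends continuously on $y_b$ in $L^1$. This proves the claims about $f_T$, and Eq. (S1) for $r\le1/4$.

For $1/4<r\le2R$, some atom must move by at least $(D_T-2R)/2$. The Gaussian tail gives Eq. (S1) after adjusting the constants. ∎

For every $p>0$, the sum $\sum_{T\ni i}a_T^p$ is bounded uniformly in $i$ and $n$. The summand of Eq. (4) is $f_T(0)>0$, so translation invariance shows that $g$ exists and lies in $(0,\infty)$.

The next estimate is an elementary large-deviation bound. Related bounds for perturbed lattices appear in Ref. [10].

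**Lemma 2.** *Let $M$ be the largest number of neighbors that any atom has within distance $R$. With probability tending to one, $M\le C(\log n)^{d/(d+2)}$.*

*Proof.* Condition on $X_i$ and take $k$ large. At most $k/2$ sites lie within $ck^{1/d}$ of $X_i$. The expected number of atoms from the other sites that land within $R$ of $X_i$ is $\mu\le Ce^{-ck^{2/d}}<1$. By independence, at least $k/2$ of them do so with probability at most $\mu^{k/2}$. Hence $\mathbb P(M\ge k)\le n\exp(-ck^{1+2/d})$. ∎

Call a cluster *isolated* if all other atoms are farther than $R$ from it. Its Hamiltonian is then a direct summand of $H$, so its eigenvalues are exact eigenvalues of $H$. This device is familiar from quantum percolation [11].

**Lemma 3.** *Let $U\subset\mathbb R^{2m}$ be a set of $m$-atom configurations in the open disc of radius $R$ about $0$, with volume $|U|>0$. If $n\ge Cm$, the sample contains at least $Y$ disjoint isolated translates of configurations in $U$, where*

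$$\langle Y\rangle\ge n|U|e^{-Cm^{1+2/d}},\qquad \mathbb P\left(Y<\tfrac12\langle Y\rangle\right)\le C/\langle Y\rangle. \tag{S2}$$

*The constants do not depend on $m$ or $U$.*

*Proof.* Choose at least $cn/m$ centers $z_a$, more than $4R$ apart. Assign to them disjoint groups $G_a$ of $m$ sites, each within $Cm^{1/d}$ of its center. Let $B_a$ be the disc of radius $2R$ about $z_a$.

Let $A_a$ be the event that the atoms of $G_a$, in a fixed order, form a configuration in $z_a+U$, and that no other atom lies in $B_a$. Let $Y$ count the events $A_a$ that occur.

Put $p_{ja}=\mathbb P(X_j\in B_a)$. Equation (1) gives $p_{ja}\le1-c$ and $\sum_jp_{ja}\le C$. Therefore $\prod_j(1-p_{ja})\ge c$. Each atom of $G_a$ has density at least $e^{-Cm^{2/d}}$ on $B_a$. These two bounds give the first inequality.

Now let $a\ne b$. An atom outside $G_a\cup G_b$ avoids both discs with probability $1-p_{ja}-p_{jb}\le(1-p_{ja})(1-p_{jb})$. Thus

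$$\frac{\mathbb P(A_a\cap A_b)}{\mathbb P(A_a)\mathbb P(A_b)}\le\prod_{j\in G_b}\frac1{1-p_{ja}}\prod_{j\in G_a}\frac1{1-p_{jb}}\le1+C(s_{ab}+s_{ba}),$$

where $s_{ab}=\sum_{j\in G_b}p_{ja}$. Since $\sum_bs_{ab}\le C$, summing gives $\mathrm{Var}\,Y\le C\langle Y\rangle$. Chebyshev's inequality completes the proof. ∎

## II. Derivation of the scaling law

We decompose $H$ into small clusters, as in low-density expansions for Euclidean random matrices [12]. Three standard facts control the errors.

- Any set of disjoint bonds can be made reciprocal by rescaling the right-hand atom of each by $w$ [1]. This similarity changes every other hopping by a factor of at most $w$.
- If $\|(B-B^\dagger)/2\|\le b$, then $\|(z-B)^{-1}\|\le1/(\mathrm{Im}\,z-b)$ for $\mathrm{Im}\,z>b$. In particular, $B$ has no eigenvalue there.
- The norm of a block matrix is at most the largest row or column sum of its block norms.

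### A single triangle

Make the shortest side of a triple reciprocal. The other two sides have length at least $\delta_T/2$, so

$$0\le\gamma(T)\le C\delta_T^{-2}. \tag{S3}$$

This shows that $J<\infty$.

If the three horizontal coordinates are distinct, the non-reciprocal factors around the triangle multiply to $e^{\pm\kappa}$. A diagonal similarity distributes this as $e^{\pm\kappa/3}$ on each side. The two signs give transposed matrices, and rotations act orthogonally on the orbitals. Hence, ignoring a null set of configurations, $\gamma$ is continuous, rotation invariant and homogeneous of degree $-2$.

Substituting $y_3=y_2z$ now gives, for $t>0$,

$$\big|\{(y_2,y_3):\gamma(0,y_2,y_3)>t\}\big|=\int d^2z\int_{|y_2|^2<\gamma(0,1,z)/t}|y_2|^2\,d^2y_2=\frac J{t^2}. \tag{S4}$$

To see that $J>0$, take a unit equilateral triangle and rotate the orbital frame by $120^\circ$ from each atom to the next. The matrix becomes block circulant. One Fourier block is $e^{ik}B+e^{-ik}B^T$, with $k=2\pi/3\pm i\kappa/3$ and

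$$\mathrm{tr}\,B=V_{ss}-\tfrac12(V_\sigma+V_\pi)\ne0.$$

The trace of this $3\times3$ block has imaginary part of modulus $\sqrt3\sinh(\kappa/3)|\mathrm{tr}\,B|$. The full spectrum is symmetric under conjugation, so $\gamma\ge\sinh(\kappa/3)|\mathrm{tr}\,B|/\sqrt3>0$. Continuity gives $J>0$.

### The strongest triangle

Let $G=\max_T\gamma(T)$ over all triples of atoms. Let $Z$ count the triples with $\gamma(T)>y\sqrt n$. By Eq. (S3), these have $\delta_T\le Cn^{-1/4}$. Lemma 1, Eq. (S4) and dominated convergence over lattice shapes give

$$\langle Z\rangle=(1+o(1))\sum_Tf_T(0)\,\frac{J}{y^2n}\to\frac{gJ}{y^2}.$$

We use the Chen–Stein bound [13] in the following form. Suppose each event $A_T$ is independent of the family of events outside a neighborhood $\mathcal N_T\ni T$. Then their count $Z$ satisfies $|\mathbb P(Z=0)-e^{-\langle Z\rangle}|\le b_1+b_2$, where

$$b_1=\sum_T\sum_{T'\in\mathcal N_T}\mathbb P(A_T)\mathbb P(A_{T'}),\qquad b_2=\sum_T\sum_{T'\in\mathcal N_T\setminus\{T\}}\mathbb P(A_T\cap A_{T'}).$$

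Take $\mathcal N_T$ to be the triples that share an atom with $T$. Equation (S1) gives $b_1=O(1/n)$. Each term of $b_2$ requires four or five atoms within diameter $Cn^{-1/4}$, so $b_2=O(n^{-1/2})$. Therefore

$$\mathbb P(G\le y\sqrt n)\to e^{-gJ/y^2}. \tag{S5}$$

### Coupling to the rest of the lattice

We next show that $(\Gamma-G)/\sqrt n\to0$ in probability.

Join atoms that are closer than $\ell=n^{-1/5}$. A component with more than three atoms contains four within diameter $3\ell$. By Eq. (S1), such a component exists with probability $O(n\ell^6)\to0$. Assume there is none.

Fix a large number $s$. Call a component *tight* if it is a triple with $\delta_T\le sn^{-1/4}$. In each other component with at least two atoms, make the shortest bond reciprocal. After this similarity,

$$H/\sqrt n=(A\oplus B)+V.$$

Here $A$ contains the hoppings inside tight components and $B$ those inside the other components. The remainder $V$ contains the on-site terms and all bonds between components. They obey the following bounds.

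1. As in Eq. (S3), $\|(B-B^\dagger)/2\|\le b$ with $b=C/s^2$.
2. By Lemma 2, $\|V\|\le C(1+M\ell^{-2})/\sqrt n\le n^{-1/10}\log n$ with probability tending to one.
3. By Eq. (S1), the expected number of tight components is at most $Cs^4$. On the event above they are disjoint triples. The expected number of them with a side shorter than $hn^{-1/4}$ is at most $Cs^2h^2$, by the bound on $f_T$.

By item 3, outside an event of arbitrarily small probability there is a constant $K\ge1$ such that $A$ has at most $K$ blocks and $\|A\|\le K$.

Fix $\varepsilon>0$. Let $\Omega$ be the union of the half-plane $\mathrm{Im}\,z<b+\varepsilon$ and the open $\varepsilon$-discs about the eigenvalues of $A$. Outside $\Omega$, the resolvent of $B$ has norm at most $1/\varepsilon$. Schur triangularization of the $9\times9$ blocks bounds the resolvent of $A$ there by $\sum_{k=0}^8(2K)^k\varepsilon^{-k-1}$.

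Both bounds are independent of $n$. For large $n$, the spectrum of $(A\oplus B)+tV$ therefore lies in $\Omega$ for all $0\le t\le1$.

Let $\Gamma_A$ be the largest imaginary part of an eigenvalue of $A$, or zero if $A$ is empty. We obtain $\Gamma/\sqrt n\le\max(\Gamma_A,b)+\varepsilon$.

Conversely, each connected union of discs has diameter at most $18K\varepsilon$. If $\Gamma_A>b+19K\varepsilon$, the union that contains the top eigenvalue misses the half-plane. By continuity in $t$, it still contains an eigenvalue at $t=1$. In all cases,

$$|\Gamma/\sqrt n-\Gamma_A|\le b+19K\varepsilon.$$

For large $n$, every triple with $\delta_T\le sn^{-1/4}$ is a component. Equation (S3) thus gives $|G/\sqrt n-\Gamma_A|\le C/s^2$. Taking $s$ large and then $\varepsilon$ small proves the claim. Together with Eq. (S5), it gives the limit law in Eq. (6).

### The tail bound and the mean

Pairs of mutually nearest atoms are disjoint, so we can make all their bonds reciprocal. For any other bond $ij$, a third atom lies within $r_{ij}$ of $i$ or of $j$. That bond belongs to a triple with $\delta_T\le2r_{ij}\le2R$. Bounding the anti-Hermitian part by its row sums gives

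$$\Gamma\le C\max_iW_i,\qquad W_i=\sum_{T\ni i,\ \delta_T\le2R}\delta_T^{-2},$$

where $T$ runs over triples.

Choose weights $q_T=c\,a_T^{1/3}$ with $\sum_{T\ni i}q_T\le1$. If $W_i>y$, some term exceeds $q_Ty$. By Eq. (S1),

$$\mathbb P(W_i>y)\le\sum_{T\ni i}\frac{a_T}{q_T^2y^2}\le\frac C{y^2}.$$

Summing over $i$ gives $\mathbb P(\Gamma>y)\le Cn/y^2$. Hence $\Gamma/\sqrt n$ is uniformly integrable and its mean converges. The distribution $e^{-1/y^2}$ has mean $\sqrt\pi$. This completes the proof of Theorem 1. ∎

## III. A solvable five-atom amplifier

In this section we omit the cutoff and the on-site terms. For atoms on the $x$ axis, the $p_y$ orbitals decouple. Their hopping matrix is $V_\pi K$, where

$$K=wL+w^{-1}L^T.$$

Atoms are labeled from left to right, and $L$ is strictly lower triangular with entries $L_{ij}=(x_i-x_j)^{-2}$.

**Lemma 4.**

*(a) For every nonreal $\zeta$, there are five points on the $x$ axis, with diameter less than $R$, for which $K$ has the eigenvalue $\zeta$.*

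*(b) There are five distinct points on the $x$ axis at which the full $15\times15$ hopping matrix has an algebraically simple eigenvalue $iy_0$, with $y_0>0$. The real part of this eigenvalue has nonzero gradient with respect to the positions.*

### Four atoms with a zero mode

Place atoms at $-1,-\beta,\beta,1$, with $0<\beta<1$. Put

$$a=(1-\beta)^{-2},\qquad b=(1+\beta)^{-2},\qquad u=1/(4\beta).$$

Then $L_{21}=L_{43}=a$, $L_{31}=L_{42}=b$, $L_{32}=4u^2$ and $L_{41}=1/4$. Summing over the nine permutations without fixed points gives

$$\det(pL+qL^T)=p^2q^2\left[(a^2+u^2-b^2)^2-a^2u^2\left(2+\frac pq+\frac qp\right)\right]. \tag{S6}$$

In particular, $\det K=F_+F_-$ with $F_\pm=(a\pm wu)(a\pm u/w)-b^2$. Since $a>b$, we have $F_+>0$.

Both $u/a$ and $b/a$ have negative derivatives in $\beta$ and tend to zero as $\beta\to1$. Also, $u/a\to\infty$ as $\beta\to0$. On the interval where $wu<a$, the function $F_-/a^2$ therefore increases with positive derivative from a negative value to $1$. So $\det K$ has a simple zero $\beta_0$ in that interval.

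At $\beta_0$, define

$$\vartheta=\frac{a-wu}{b}=\frac{b}{a-u/w}\in(0,1),\qquad \psi=\left(\frac{4u\vartheta}w,\ 1,\ -\vartheta,\ -4uw\right)^T. \tag{S7}$$

Rows 1 and 3 of $K\psi$ are multiples of $a-wu-b\vartheta$. Rows 2 and 4 are multiples of $\vartheta(a-u/w)-b$. Hence $K\psi=0$. Reversing the order of the atoms transposes $K$, so $\phi_j=\psi_{5-j}$ is a left null vector.

All four products $\phi_j\psi_j$ are negative. Since $4u>1$ and $w>1$,

$$\sum_j\phi_j=\sum_j\psi_j=1-\vartheta-4u(w-\vartheta/w)<0.$$

This proves $\chi>0$ in Eq. (9).

Each principal $3\times3$ minor of $K$ is $2\cosh\kappa$ times a product of positive hoppings. The linear coefficient of the characteristic polynomial is thus nonzero, so the zero eigenvalue is simple. It continues to a real analytic eigenvalue $e(\beta)$. Because $\beta_0$ is a simple zero of the determinant, $e'(\beta_0)\ne0$.

### Tuning $\chi$

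For $0\le\tau<1$, move the atoms by $x_j\mapsto x_j/(1-\tau x_j)$. This preserves their order and replaces $K$ by $DKD$, where $D=\mathrm{diag}[(1-\tau x_j)^2]$.

The determinant still has a simple zero at $\beta_0$, and the principal $3\times3$ minors are still positive. The null vectors become $D^{-1}\psi$ and $D^{-1}\phi$. The denominator of Eq. (9) stays negative, so $\chi(\tau)$ is continuous.

As $\tau\to1$, the fourth components dominate and $\chi(\tau)\to-1$. Therefore $\chi(\tau)$ takes every value in $(0,\chi(0)]$.

### Adding the fifth atom

Fix $\tau$ with $\chi>0$, and call the four-atom matrix $K_4$. Place a fifth atom at $x=1/\eta$, with $\eta$ small. Its couplings to atom $j$ are $w^{\pm1}\eta^2v_j$, where $v_j=(1-\eta x_j)^{-2}$. The Schur complement gives the eigenvalue equation

$$E=\eta^4\,v^T(E-K_4)^{-1}v.$$

Near $(E,\beta)=(0,\beta_0)$, the resolvent is $\Pi(\beta)/(E-e(\beta))$ plus an analytic term. The projector satisfies $\sum_{ij}\Pi_{ij}(\beta_0)=-\chi$.

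Choose $\beta$ so that $e(\beta)=\eta^2\xi$, and write $E=\eta^2z$. The equation becomes

$$z(z-\xi)+\chi=O(\eta), \tag{S8}$$

with a remainder analytic in $(z,\xi,\eta)$ for bounded $z,\xi$ and small $\eta$. On compact subintervals of $|\xi|<2\sqrt\chi$, it therefore has a simple root

$$z=\xi/2+i\sqrt{\chi-\xi^2/4}+O(\eta). \tag{S9}$$

The error estimate also holds after differentiating in $\xi$.

*Proof of Lemma 4(a).* By conjugation, assume $\mathrm{Im}\,\zeta>0$. Choose $\tau$ with $0<\sqrt\chi<|\zeta|R^2/8$. For small $\eta$, Eq. (S9) and the intermediate value theorem give a $\xi$ with $\arg z=\arg\zeta$ and $|z|<2\sqrt\chi$.

Dilate the configuration by $\varepsilon=\eta\sqrt{|z|/|\zeta|}$. The eigenvalue becomes $\varepsilon^{-2}\eta^2z=\zeta$. The diameter is at most $2\varepsilon/\eta<R$. ∎

*Proof of Lemma 4(b).* Take $\tau=0$. For small $\eta$, the root (S9) crosses the positive imaginary axis with $\partial_\xi\mathrm{Re}\,z\ne0$. It remains to show that the $(s,p_x)$ sector does not share this eigenvalue.

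For the four atoms, that sector is

$$wL\otimes S_0^T+w^{-1}L^T\otimes S_0,\qquad S_0=\begin{pmatrix}V_{ss}&V_{sp}\\-V_{sp}&V_\sigma\end{pmatrix}.$$

By Eq. (3), $\det S_0>0$. The two eigenvalues $\mu$ of $S_0^TS_0^{-1}$ have product $1$ and sum

$$2\,\frac{V_{ss}V_\sigma-V_{sp}^2}{V_{ss}V_\sigma+V_{sp}^2}<0.$$

Neither is therefore a positive real number. Triangularizing $S_0^TS_0^{-1}$ and applying Eq. (S6) at $\beta_0$ gives the determinant of the sector as

$$(\det S_0)^4\prod_\mu\mu^2a^2u^2\left(w^2+\frac1{w^2}-w^2\mu-\frac1{w^2\mu}\right).$$

A factor vanishes only if $\mu=1$ or $\mu=w^{-4}$. So the sector is invertible at $\beta_0$, and also nearby.

The fifth atom couples to it with strength $O(\eta^2)$. By the Schur complement, all eigenvalues of the five-atom $(s,p_x)$ sector near zero are $O(\eta^4)$. For small $\eta$ they differ from $V_\pi\eta^2z$. ∎

## IV. Filling the plane and the energy window

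*Proof of Theorem 2.* Pick a nonreal $E_0\in O$ and apply Lemma 4(a) with $\zeta=(E_0-\epsilon_p)/V_\pi$. The resulting cluster has the exact eigenvalue $E_0$, with the on-site terms and cutoff included. Translate it so that its first atom is at the origin.

Its horizontal coordinates are distinct and its diameter is less than $R$. Its Hamiltonian is therefore continuous in the planar positions. All configurations in a fixed neighborhood $U\subset\mathbb R^{10}$ have an eigenvalue in $O$. Lemma 3 supplies at least $c_On$ isolated clusters of this kind, with probability $1-O(1/n)$. ∎

*Proof of Theorem 3.* We may assume that $I$ is bounded. Let $q\in\mathbb R^8$ list the positions of four atoms relative to the first. Let $q_0$ be the configuration of Lemma 4(b), and let $h(q)$ be the hopping matrix.

For small $\varepsilon$, the cluster with relative positions $\varepsilon q$ has Hamiltonian

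$$\varepsilon^{-2}\left[h(q)+\varepsilon^2H_{\rm onsite}\right].$$

By simplicity, the bracket has an eigenvalue $\lambda(q,\varepsilon^2)$ that is smooth near $(q_0,0)$. At that point $\lambda=iy_0$ and $\nabla_q\mathrm{Re}\,\lambda\ne0$.

We can thus use $\mathrm{Re}\,\lambda$ as one local coordinate in $q$, uniformly for small $\varepsilon$. The conditions

$$\mathrm{Re}\,\lambda\in\varepsilon^2I,\qquad \mathrm{Im}\,\lambda\ge y_0/2$$

then hold on a set of $q$ of volume at least $c\varepsilon^2$.

Let the first atom range over the disc of radius $R/2$. Dilating the eight relative coordinates contributes a factor $\varepsilon^8$. We obtain a set $U$ of configurations with $|U|\ge c\varepsilon^{10}$. Each has an eigenvalue with

$$\mathrm{Re}\,E\in I,\qquad \mathrm{Im}\,E\ge y:=y_0/(2\varepsilon^2).$$

Thus $|U|\ge cy^{-5}$, and Lemma 3 gives Eq. (8) for large $y$ and $n$. Monotonicity in $y$ and a larger constant cover the remaining cases. Choosing $y=(n/2C_I)^{1/5}$ gives $\langle\Gamma_I\rangle\ge cn^{1/5}$. ∎

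## V. Bounded hoppings

We now prove Theorem 4.

*Upper bound.* The hoppings are bounded, so $\Gamma\le\|H\|\le C(1+M)$. Lemma 2 gives the upper bound in Eq. (11).

*Lower bound.* Put $m$ atoms on the $x$ axis with spacing $h=r_0/(2m)$. Let $U$ consist of the configurations in which each is moved by at most $\eta h$, for a small fixed $\eta$. All distances are then below $r_0$, the horizontal order is unchanged, and all bond directions are within $O(\eta)$ of $\pm\hat x$.

Identify cluster states with step functions in $L^2([0,1];\mathbb C^3)$, and extend the cluster Hamiltonian by zero on their orthogonal complement. Divided by $m$, it differs in norm by $O(\eta+m^{-1/2})$ from the compact integral operator with kernel

$$r_0^{-2}\,w\,S(-\hat x)\quad(t>t'),\qquad r_0^{-2}\,w^{-1}S(\hat x)\quad(t<t').$$

For $\theta=\kappa-i\pi$ we have $e^{2\theta}=w^2$, and hence

$$w\int_0^te^{2\theta t'}dt'+w^{-1}\int_t^1e^{2\theta t'}dt'=\frac{\sinh\kappa}{\theta}\,e^{2\theta t}.$$

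The $p_y$ sector of this operator thus has the eigenvalue $V_\pi r_0^{-2}\sinh\kappa/(\kappa-i\pi)$, whose imaginary part is positive.

A nonzero eigenvalue of a compact operator is isolated and has finite multiplicity, so it persists under small norm perturbations [14]. For small $\eta$ and large $m$, every configuration in $U$ therefore has an eigenvalue with $\mathrm{Im}\,E\ge cm$.

Since $|U|=(\pi\eta^2h^2)^m=e^{-O(m\log m)}$, Lemma 3 gives $\langle Y\rangle\ge n\exp(-Cm^{1+2/d})$. This diverges for $m=\lfloor c(\log n)^{d/(d+2)}\rfloor$ with $c$ small, which proves Eq. (11).

*The window.* For exactly collinear atoms, the $p_y$ block is $\epsilon_p+V_\pi r_0^{-2}K_m$. The matrix $K_m$ has zero diagonal, entries $w$ below it and entries $w^{-1}$ above it. Its characteristic polynomial is

$$\det(\lambda-K_m)=\frac{w(\lambda+w^{-1})^m-w^{-1}(\lambda+w)^m}{w-w^{-1}}.$$

To check this, add a constant $t$ to every entry of $\lambda-K_m$. The determinant is affine in $t$, and the matrix is triangular at $t=w$ and at $t=w^{-1}$.

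The roots are

$$\lambda_j=\sinh\kappa\,\coth\frac{\kappa-i\pi j}{m}-\cosh\kappa,\qquad j=0,\dots,m-1.$$

Take $j=\lfloor s\sqrt m\rfloor$ with $s>0$ fixed. As $m\to\infty$,

$$\mathrm{Re}\,\lambda_j\to\frac{\kappa\sinh\kappa}{\pi^2s^2}-\cosh\kappa,\qquad \mathrm{Im}\,\lambda_j\sim\frac{\sqrt m\,\sinh\kappa}{\pi s}.$$

As $s$ varies, the limiting real part takes every positive value. If $I$ meets $(\epsilon_p,\infty)$, then for every $y$ some finite cluster has an eigenvalue with $\mathrm{Re}\,E\in I$ and $\mathrm{Im}\,E>y$. The same holds on a neighborhood of that configuration. Lemma 3 then gives $\mathbb P(\Gamma_I>y)\to1$. ∎
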